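\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator{\domain}{Dom}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dive}{div}

\newtheorem{theor}{Theorem}[section]
\newtheorem{propo}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem*{rem*}{Remark}

\newcommand{\R}{\mathbb{R}^d}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title[Uniform bounds for Dunkl Riesz transforms]
{Uniform bounds for the Riesz transforms of the Dunkl harmonic oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Riesz transforms of the Dunkl harmonic oscillator for an arbitrary finite
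reflection group, of rank $r$, and an arbitrary nonnegative multiplicity. In the usual
coordinates, the $L^p$ norm of each transform is bounded by a constant depending only on $p$.
The norm of the whole vector is at most $C_p\,r^{(1/p-1/2)_+}(\log(1+r))^{|1-2/p|}$, and the
power of $r$ is optimal. For the group $\mathbb{Z}_2^d$ there is no logarithm, and for $p<2$ we
find the order of the norm for every multiplicity. We also determine the weak type $(1,1)$ norm,
for constant multiplicities $k\ge1$, up to a logarithmic factor. All the results hold for the
Dunkl Laplacian as well.
\end{abstract}
\maketitle

\section{Introduction} \label{sec:intro}

Nowak and Stempak \cite{NS} attached a system of Riesz transforms to the Dunkl harmonic
oscillator and, for the group $\mathbb{Z}_2^d$, derived its mapping properties from kernel
estimates. Amri \cite{A} then proved $L^p$-boundedness for every finite reflection group. The
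constants given by these methods depend on the dimension, the group and the multiplicity in an
unspecified way. The aim of this paper is to find how the norms really depend on these data.

Let $R\subset\R$ be a nonempty reduced root system, normalized by $|\alpha|^2=2$, with positive
subsystem $R_+$ and reflection group $G$. Let $k\ge0$ be a $G$-invariant function on $R$. We write
$\alpha(x)=\langle\alpha,x\rangle$, and $\sigma_\alpha$ for the reflection in $\alpha^\perp$. The
Dunkl gradient $T=(T_1,\ldots,T_d)$ and the associated weight are
$$
Tu=\nabla u+\sum_{\alpha\in R_+}k(\alpha)\,\alpha\,D_\alpha u,\qquad
D_\alpha u=\frac{u-u\circ\sigma_\alpha}{\alpha(x)},\qquad
w(x)=\prod_{\alpha\in R_+}|\alpha(x)|^{2k(\alpha)}.
$$
With $\Delta_k=\sum_jT_j^2$, the Dunkl harmonic oscillator is $L=-\Delta_k+|x|^2$. We study its
Riesz vector, and that of the Dunkl Laplacian,
$$
\cR=(R_1,\ldots,R_d)=(T+x)L^{-1/2},\qquad \cR_0=T(-\Delta_k)^{-1/2}.
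$$

The known quantitative results concern mainly $\cR_0$, whose boundedness is due to Amri and Sifi
\cite{AS}. Put $p^*=\max(p,p')$. Hejna \cite{He} bounded the $L^p$ norm of $\cR_0$ by
$144(p^*-1)(2^7+\sum_{\alpha\in R}k(\alpha))$. D'Emilio and Wick \cite{DW} obtained the bound
$2(p^*-1)(1+\sum_{R_+}k(\alpha)\alpha_j^2)^{1/2}$ for the $j$th component and, for $p\ge2$, the
bound $2(p-1)\|I+\sum_{R_+}k(\alpha)\alpha\otimes\alpha\|^{1/2}$ for the vector. In both papers the
dependence on $R$ and $k$ is removed for $G$-invariant functions and in dimension one. Mukherjee
\cite{Mu} adapted the obstacle method of Ouyang, Spector and Stockdale \cite{OSS} and got the weak
type $(1,1)$ constant $M+2$, where $M$ is the number of positive roots with $k(\alpha)>0$. The
support criterion of Ba\~nuelos, Hormozi and Volberg \cite[Theorem 3.4]{BHV} lowers this to
$2\sqrt{M+1}$.

Our estimates do not involve $k$, and no invariance of the functions is assumed. Let $r$ be the rank
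of $R$. Let $n$ be the largest rank, and $h$ the largest Coxeter number, of an irreducible component
of $R$. We prove (Theorem \ref{thm:main}) that for $1<p<\infty$
\begin{gather*}
\|R_j\|_{p\to p}\le C_p,\qquad
\|\cR\|_{p\to p}\le C_p\,r^{(1/p-1/2)_+}\big(\log(1+n)\big)^{|1-2/p|},\\
\|\cR\|_{1\to1,\infty}\le C\sqrt r\,(\log h)^2 .
\end{gather*}
Here $C_p$ depends only on $p$ and $C$ is absolute. In the first inequality the classical root
systems are written in their usual coordinates. The same bounds hold for $\cR_0$. For the symmetric
group $S_d$ with $k=1$, for instance, the earlier $L^p$ bounds grow like a power of $d$ when $p>2$,
while ours are constant for $R_j$ and logarithmic for $\cR$. The weak type constant drops from
order $d$ to order $\sqrt d(\log d)^2$.

The powers of $r$ are optimal for every root system (Theorem \ref{thm:lower}). In particular, the
Riesz vector has no dimension-free bound for $p<2$ or in weak type. Moreover, the weak type
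inequality is false without a factor growing with $h$. In the case $G=\mathbb{Z}_2^d$ considered in
\cite{NS}, with multiplicities $k_1,\ldots,k_d$, the norm is at most $C_p$ for $p\ge2$, and
(Theorem \ref{thm:Z2d})
$$
\|\cR\|_{p\to p}\simeq_p 1+\Big(\sum_{j=1}^d\min(k_j,1)^s\Big)^{1/s},
\qquad \frac1s=\frac1p-\frac12,\quad 1<p<2 .
$$
We do not know whether the factor $\log(1+n)$, which matters only for components of types $A$, $B$,
$D$ and large rank, can be removed. The best power of $\log h$ in weak type is located only between
$1/2$ and $2$. Unlike \cite{He,DW} we do not track the dependence on $p$, and unlike \cite{NS} we do
not consider Muckenhoupt weights.

The main new step is a splitting of the reflection part of $T$ at each point. The mirrors near the
point are controlled by the carr\'e du champ. The remaining ones are controlled on each $G$-orbit by a
potential satisfying a Hardy inequality with an absolute constant. The other tools are borrowed. For
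$p\ge4$ we follow Stein's duality argument for square functions \cite{St}. For $p<2$ we use the
decomposition of Br\'ezis and Strauss \cite{BS} in the manner of \cite{OSS,BHV}, and we treat
differences as functions on edges, as Wang \cite{Wa} does on graphs. The Hardy inequalities are proved
by the vector field method, see \cite{HHLT,Ve} for related many-particle inequalities. The lower
bounds are modelled on Lamberton's example for the discrete cube, see \cite{LP,DIPV}.

The paper is arranged as follows. Section \ref{sec:prel} contains the $L^2$ theory, and Section
\ref{sec:Lp} four lemmas on the semigroup. In Section \ref{sec:main} we state the estimates behind the
splitting (Theorem \ref{thm:split}) and deduce the main theorem. Section \ref{sec:Z2d} deals with
lower bounds and with the group $\mathbb{Z}_2^d$. Theorem \ref{thm:split} is proved in Section
\ref{sec:chamber}.

We denote by $|\cdot|$ the Euclidean norm, by $w$ also the measure $w(x)dx$, and by $\|\cdot\|_p$ the
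norm in $L^p=L^p(\R,w)$, for scalar or vector functions. The symbols $\|\cdot\|_{p\to p}$ and
$\|\cdot\|_{1\to1,\infty}$ stand for strong and weak type norms of operators, computed on $L^2\cap L^p$
and $L^2\cap L^1$. The constant implied by $\lesssim$ or $\simeq$ is absolute, and that implied by
$\lesssim_p$ or $\simeq_p$ depends only on $p$. Sums over $\alpha$ run over $R_+$ unless stated
otherwise. We refer to \cite{R2} for Dunkl theory and to \cite{Hu} for root systems.

\section{The general setting} \label{sec:prel}

Let $\cC=\{x:\alpha(x)>0\text{ for all }\alpha\in R_+\}$ be the fundamental chamber. Each
irreducible component of $R$ consists of one or two $G$-orbits, and each orbit $O$ is itself a root
system. Put $O_+=O\cap R_+$ and $b_O=\sum_{\alpha\in O_+}\alpha/\alpha(x)$. The polynomial
$\prod_{\alpha\in O_+}\alpha(x)$ is harmonic, being the alternating polynomial of least degree for
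$O$, and the same is true for a union of two orbits. Computing the Laplacians gives the well-known
identities
\begin{equation} \label{bO}
|b_O|^2=-\dive b_O=2\sum_{\alpha\in O_+}\alpha(x)^{-2},\qquad
\langle b_O,b_{O'}\rangle=0\quad(O\ne O').
\end{equation}
With $b=\sum_\alpha k(\alpha)\alpha/\alpha(x)=\frac12\nabla\log w$ one has
\begin{equation} \label{lap}
\Delta_ku=\Delta u+2\langle b,\nabla u\rangle-2\sum_\alpha k(\alpha)\frac{D_\alpha u}{\alpha(x)} .
\end{equation}

Let $\Gamma(u)=|\nabla u|^2+\sum_\alpha k(\alpha)|D_\alpha u|^2$, and let $\cE(u,v)$ be the
Hermitian form associated with
$$
\cE(u)=\int\big(\Gamma(u)+|x|^2|u|^2\big)\,dw .
$$
By \eqref{lap}, $\int Lu\,\bar v\,dw=\cE(u,v)$ if $u$ is a Schwartz function and $v\in C^1$ decreases
rapidly together with its gradient. Since the $T_j$ are skew-symmetric, also
$\cE(u)=\|Tu\|_2^2+\|xu\|_2^2$.

Let $\cV$ be the space of polynomials multiplied by $e^{-|x|^2/2}$. It is dense in the Schwartz class,
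and it is the linear span of an orthonormal basis of eigenfunctions of $L$, whose eigenvalues are
positive and tend to infinity \cite{R1}. Thus $L$ has a self-adjoint extension $\cL$ with compact
inverse, and $\domain\cL^{1/2}$ is the completion of $\cV$ in the norm $\cE^{1/2}$. Functions $u$ in
this domain belong to $W^{1,2}_{\rm loc}$ off the mirrors, so that $\nabla u=0$ a.e. on $\{u=0\}$, and
they satisfy $\|\cL^{1/2}u\|_2^2=\cE(u)$. We put $\delta=T+x$ and $\cR=\delta\cL^{-1/2}$. This agrees
with the definition in \cite{NS}, and
\begin{equation} \label{L2}
\|\cR\|_{2\to2}\le\sqrt2 .
\end{equation}
The relations $[\Delta_k,x_j]=2T_j$ and $[T_j,|x|^2]=2x_j$ give
\begin{equation} \label{comm}
\delta L=(L+2)\delta\qquad\text{on }\cV .
\end{equation}

By R\"osler's Mehler formula \cite[Theorem 3.12]{R1}, $e^{-t\cL}$ has a strictly positive symmetric
kernel, maps $C_c^\infty$ into the Schwartz class, and satisfies $e^{-t\cL}1\le(\cosh2t)^{-d/2}$.
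Hence, for $t>0$, it has norm less than one on every $L^p$, $1\le p\le\infty$. The same holds for
\begin{equation} \label{sub}
P_y=e^{-y\cL^{1/2}}=\int_0^\infty e^{-t\cL}\,\nu_y(t)\,dt,\qquad
\nu_y(t)=\frac{y\,e^{-y^2/4t}}{2\sqrt\pi\,t^{3/2}},\quad y>0 .
\end{equation}

\section{Preliminaries to the $L^p$ theory} \label{sec:Lp}

The first two lemmas serve for $p<2$. They are versions of \cite[Theorems 2.1 and 3.4]{BHV}. We
include the proofs, which are short in our setting and use the same regularization.

\begin{lemma} \label{lem:dec}
Let $f\in L^1\cap L^2$ and $\tau>0$. Then $f=\mu+\cL^{1/2}u$, where $u\in\domain\cL^{1/2}$,
$$
\|\mu\|_2^2\le\tau\|f\|_1,\qquad w\{u\ne0\}\le\|f\|_1/\tau .
$$
\end{lemma}

\begin{proof}
Let $\varepsilon>0$, $s=\tau/\varepsilon$ and $\Theta(z)=z-\varepsilon z/\max(|z|,\varepsilon)$,
$z\in\mathbb{C}$. The map $\Theta$ is $1$-Lipschitz and $\Theta(0)=0$. The operator
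$s(s+\cL^{1/2})^{-1}=\int_0^\infty se^{-sy}P_y\,dy$ has norm less than one on $L^1$ and on $L^2$.
So the equation
$$
u_\varepsilon=s(s+\cL^{1/2})^{-1}\big(f/s+\Theta(u_\varepsilon)\big)
$$
has a solution in $L^1\cap L^2$. It says that $f=\mu_\varepsilon+\cL^{1/2}u_\varepsilon$ with
$\mu_\varepsilon=\tau u_\varepsilon/\max(|u_\varepsilon|,\varepsilon)$. Since
$|u_\varepsilon|=|\Theta(u_\varepsilon)|+|\mu_\varepsilon|/s$ and
$\|u_\varepsilon\|_1\le\|f\|_1/s+\|\Theta(u_\varepsilon)\|_1$, we get
$\|\mu_\varepsilon\|_1\le\|f\|_1$. Also $|\mu_\varepsilon|\le\tau$.

Along a sequence $\varepsilon\to0$, the $\mu_\varepsilon$ converge weakly in $L^2$ to some $\mu$ with
$|\mu|\le\tau$ and $\|\mu\|_1\le\|f\|_1$. As $\cL^{-1/2}$ is compact, we may assume that
$u_\varepsilon\to u=\cL^{-1/2}(f-\mu)$ a.e. Then $|\mu|=\tau$ a.e. on $\{u\ne0\}$, and both estimates
follow.
\end{proof}

\begin{lemma} \label{lem:crit}
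Let $\cD$ be a linear map from $\domain\cL^{1/2}$ to scalar or vector functions on a $\sigma$-finite
measure space $(X,\nu)$. Assume that
$$
\|\cD u\|_{L^2(\nu)}^2\le a^2\cE(u),\qquad \nu\{\cD u\ne0\}\le N\,w\{u\ne0\}.
$$
Then $\cD\cL^{-1/2}$ is of weak type $(1,1)$ with constant $2a\sqrt N$. For $1<p<2$ its norm from
$L^p$ to $L^p(\nu)$ is $\lesssim_p aN^{1/p-1/2}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:dec}, $\cD\cL^{-1/2}f=\cD u+\cD\cL^{-1/2}\mu$, so
$$
\nu\{|\cD\cL^{-1/2}f|>\lambda\}\le\big(N/\tau+a^2\tau/\lambda^2\big)\|f\|_1 .
$$
Take $\tau=\lambda\sqrt N/a$, and then apply the Marcinkiewicz theorem.
\end{proof}

We shall mostly use $X=\R\times R_+$ with $d\nu(x,\alpha)=\theta_\alpha(x)\,dw(x)$, where
$\theta_\alpha\circ\sigma_\alpha=\theta_\alpha\ge0$, and with $\cD u(x,\alpha)$ a multiple of
$D_\alpha u(x)$. Since $D_\alpha u(x)\ne0$ forces $u(x)\ne0$ or $u(\sigma_\alpha x)\ne0$, we may then
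take
\begin{equation} \label{edge}
N=2\sup_x\sum_\alpha\theta_\alpha(x).
\end{equation}

The other two lemmas serve for $p\ge4$.

\begin{lemma} \label{lem:diss}
Let $4\le p<\infty$ and $q=p/(p-2)$. Let $f\in\cV$ be real, $0\le\phi\in C_c^\infty$, and
$\|f\|_p=\|\phi\|_q=1$. Then $u_t=e^{-t\cL}f$ and $\phi_t=e^{-t\cL}\phi$ satisfy
$$
\int_0^\infty\!\!\int\Big(\big|\nabla|u_t|^{p/2}\big|^2+\big|\nabla\phi_t^{q/2}\big|^2
+\big(\Gamma(u_t)+|x|^2u_t^2\big)\phi_t\Big)\,dw\,dt\lesssim_p1 .
$$
\end{lemma}

\begin{proof}
For real $v$ put $v^\alpha=(|v|+|v\circ\sigma_\alpha|)/2$ and
$$
I_s(v)=\int\Big(|v|^{s-2}|\nabla v|^2+\sum_\alpha k(\alpha)(v^\alpha)^{s-2}|D_\alpha v|^2\Big)dw .
$$
Since $(y-z)(y|y|^{p-2}-z|z|^{p-2})\gtrsim_p(|y|+|z|)^{p-2}(y-z)^2$ for real $y,z$, we have
$-\frac{d}{dt}\|u_t\|_p^p=p\,\cE(u_t,u_t|u_t|^{p-2})\gtrsim_pI_p(u_t)$. For $\phi_t$ we
differentiate $\int\Phi(\phi_t)\,dw$ instead, where $\Phi(0)=\Phi'(0)=0$ and
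$\Phi''(y)=(y+\varepsilon)^{q-2}$. As $q\le2$, we have $\Phi(y)\lesssim_py^q$ and
$(y-z)(\Phi'(y)-\Phi'(z))\ge(y+z+\varepsilon)^{q-2}(y-z)^2$ for $y,z\ge0$. Integrating in $t$ and
letting $\varepsilon\to0$ we obtain
\begin{equation} \label{Ipq}
\int_0^\infty\big(I_p(u_t)+I_q(\phi_t)\big)\,dt\lesssim_p1 .
\end{equation}
This takes care of the first two terms.

Omitting the subscript $t$, we next compute
\begin{align*}
-\frac{d}{dt}\int u^2\phi\,dw&=2\cE(u,u\phi)+\cE(\phi,u^2)\\
&=\int\Big(2\phi|\nabla u|^2+4u\langle\nabla u,\nabla\phi\rangle+3|x|^2u^2\phi\\
&\qquad+\sum_\alpha k(\alpha)\big[2\phi^\alpha(D_\alpha u)^2
+2(u+u\circ\sigma_\alpha)D_\alpha u\,D_\alpha\phi\big]\Big)dw .
\end{align*}
For $y\ge0$, $z>0$ and real $\xi,\eta$,
$$
4y|\xi\eta|\le2y^2z^{2-q}\xi^2+2z^{q-2}\eta^2\le z\xi^2+C_p\,y^{p-2}\xi^2+2z^{q-2}\eta^2 .
$$
Indeed, if $2y^2z^{2-q}>z$, then $z<(2y^2)^{(p-2)/2}$, and so $2y^2z^{2-q}\le(2y^2)^{(p-2)/2}$. We
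apply this to the mixed terms, with $(y,z)=(|u|,\phi)$ and $(y,z)=(u^\alpha,\phi^\alpha)$. As
$D_\alpha u$ is $\sigma_\alpha$-invariant,
$\int\phi^\alpha(D_\alpha u)^2dw=\int\phi\,(D_\alpha u)^2dw$. Therefore
$$
\int\big(\Gamma(u)+|x|^2u^2\big)\phi\,dw\le-\frac{d}{dt}\int u^2\phi\,dw
+C_p\big(I_p(u)+I_q(\phi)\big).
$$
It remains to integrate in $t$, using \eqref{Ipq} and $\int f^2\phi\,dw\le1$ at $t=0$.
\end{proof}

We need the Littlewood--Paley--Stein inequality \cite{St,Co,Me}. It states that if $Q_y$ is a
symmetric semigroup of contractions on all the spaces $L^s$, $1\le s\le\infty$, then
\begin{equation} \label{LPS}
\Big\|\Big(\int_0^\infty|\partial_yQ_yg|^2\,y\,dy\Big)^{1/2}\Big\|_p\lesssim_p\|g\|_p,
\qquad1<p<\infty,
\end{equation}
with a constant independent of the semigroup. By Khintchine's inequality it extends to
$\mathbb{C}^d$-valued $g$, with a constant independent of $d$.

\begin{lemma} \label{lem:sq}
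Let $\Pi$ be an orthogonal projection in $\R$, $1<p<\infty$ and $f\in\cV$. Then
$$
\|\Pi\cR f\|_p\lesssim_p
\Big\|\Big(\int_0^\infty|\Pi\delta e^{-t\cL}f|^2\,dt\Big)^{1/2}\Big\|_p .
$$
\end{lemma}

\begin{proof}
Let $Q_y=\exp(-y(\cL+2)^{1/2})$ and $F=\Pi\cR f\in\cV^d$. For $g\in\cV^d$ the spectral theorem gives
$\langle F,g\rangle=4\int_0^\infty\langle\partial_yQ_yF,\partial_yQ_yg\rangle\,y\,dy$ in $L^2$. By
\eqref{LPS} in $L^{p'}$, it suffices to bound $\int_0^\infty|\partial_yQ_yF|^2y\,dy$. By \eqref{comm},
$\partial_yQ_yF=-\Pi\delta P_yf$. Now \eqref{sub}, Jensen's inequality and
$\int_0^\infty\nu_y(t)\,y\,dy=1$ give, pointwise,
$\int_0^\infty|\Pi\delta P_yf|^2y\,dy\le\int_0^\infty|\Pi\delta e^{-t\cL}f|^2dt$.
\end{proof}

\section{Riesz transforms for an arbitrary reflection group} \label{sec:main}

We call $R$ \emph{standard} if its components of types $A$, $B$, $D$ and rank at least $16$ occupy
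pairwise disjoint sets of coordinates, and have there the usual form, with roots $e_i-e_j$ in type
$A$, $\pm e_i\pm e_j$ in type $D$, and in addition $\pm\sqrt2e_i$ in type $B$. Nothing is required of
the other components. Put
$$
K_p=r^{(1/p-1/2)_+}\big(\log(1+n)\big)^{|1-2/p|}.
$$

A \emph{height} is a measurable function $\hgt(\alpha,x)\in\{1,\ldots,h\}$, defined for $\alpha\in R$
and a.e. $x$, such that $\hgt(g\alpha,gx)=\hgt(-\alpha,x)=\hgt(\alpha,x)$ for $g\in G$. In particular
$\hgt(\alpha,\sigma_\alpha x)=\hgt(\alpha,x)$. Given a height, we say that $\alpha$ is \emph{far} at
$x$ if $k(\alpha)\hgt(\alpha,x)\ge4$, and \emph{near} otherwise. Accordingly,
$$
T=\nabla+\cN+\cF,\qquad
\cN u=\sum_{\alpha\text{ near}}k(\alpha)\,\alpha\,D_\alpha u,\qquad
\cF u=\sum_{\alpha\text{ far}}k(\alpha)\,\alpha\,D_\alpha u .
$$
The next theorem contains all the geometry that we need. Its proof is postponed to Section
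\ref{sec:chamber}.

\begin{theor} \label{thm:split}
There exist a height and a $G$-invariant function $V\ge0$ with the following properties, the pointwise
ones holding for a.e. $x$.
\begin{itemize}
\item[(i)] For $\xi\in\R$ and $m\ge1$,
$$
\sum_{\hgt(\alpha,x)=m}\langle\alpha,\xi\rangle^2\lesssim|\xi|^2,\qquad
\sum_{\alpha\text{ \rm near}}k(\alpha)\langle\alpha,\xi\rangle^2\lesssim|\xi|^2 .
$$
\item[(ii)] $\int V|u|^2dw\lesssim\int|\nabla u|^2dw$ for $u\in C_c^1(\R)$.
\item[(iii)] $\sum_{\alpha\text{ \rm far}}k(\alpha)^2\hgt(\alpha,x)\,\alpha(x)^{-2}
\lesssim(\log h)\,V(x)$.
\item[(iv)] For $1<p<\infty$ and every function $u$ on the orbit $Gx$,
$$
\|\cF u\|_{\ell^p(Gx)}\lesssim_pK_p\,V(x)^{1/2}\|u\|_{\ell^p(Gx)} .
$$
If $R$ is standard, each coordinate of $\cF u$ satisfies this with $K_p$ replaced by $1$.
\end{itemize}
\end{theor}

By cutting off and using Fatou's lemma, (ii) extends to all $u\in C^1\cap L^2$, and then to
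$\domain\cL^{1/2}$. We can now state the main result.

\begin{theor} \label{thm:main}
Let $R$ be any root system, $k\ge0$ any multiplicity, and $1<p<\infty$. Then
\begin{itemize}
\item[(a)] $\|\cR\|_{p\to p}\lesssim_p r^{(1/p-1/2)_+}\big(\log(1+n)\big)^{|1-2/p|}$;
\item[(b)] $\|R_j\|_{p\to p}\lesssim_p1$ for $j=1,\ldots,d$, provided $R$ is standard;
\item[(c)] $\|\cR\|_{1\to1,\infty}\lesssim\sqrt r\,(\log h)^2$.
\end{itemize}
\end{theor}

\begin{proof}[Proof of \emph{(a)} and \emph{(b)}]
For (a) let $\Pi=I$, $K=K_p$ and $r_\Pi=r$. For (b) let $\Pi$ be the projection onto $\mathbb{R}e_j$
and $K=r_\Pi=1$. We have to show that $\|\Pi\cR\|_{p\to p}\lesssim_pK$. Integrating the $p$th power of
(iv) over $\cC$ gives, for every $G$-invariant $\omega\ge0$,
\begin{equation} \label{far}
\int|\Pi\cF u|^p\,\omega\,dw\lesssim_pK^p\int V^{p/2}|u|^p\,\omega\,dw .
\end{equation}
From the second estimate in (i) we get, by duality and by taking traces,
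\begin{equation} \label{near}
\Big|\sum_{\alpha\text{ near}}k(\alpha)c_\alpha\,\alpha\Big|^2
\lesssim\sum_{\alpha\text{ near}}k(\alpha)|c_\alpha|^2,\qquad
\sum_{\alpha\text{ near}}k(\alpha)|\Pi\alpha|^2\lesssim r_\Pi .
\end{equation}

\emph{The case $p\ge4$.} We use the notation of Lemma \ref{lem:diss}. By \eqref{comm},
$\delta u_{2t}=e^{-2t}e^{-t\cL}\delta u_t$, and so
$|\Pi\delta u_{2t}|^2\le e^{-t\cL}|\Pi\delta u_t|^2$. Together with \eqref{near} this yields
\begin{align*}
\int_0^\infty\!\!\int|\Pi\delta u_{2t}|^2\phi\,dw\,dt
&\le\int_0^\infty\!\!\int|\Pi\delta u_t|^2\phi_t\,dw\,dt\\
&\lesssim\int_0^\infty\!\!\int\big(\Gamma(u_t)+|x|^2u_t^2+|\Pi\cF u_t|^2\big)\phi_t\,dw\,dt .
\end{align*}
Lemma \ref{lem:diss} bounds the first two terms. By (iv), $\cF u_t$ vanishes where $V$ does. So
H\"older's inequality and \eqref{far}, with $\omega=V^{1-p/2}$ on $\{V>0\}$, bound the third term by a
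constant times
$$
K^2\Big(\int_0^\infty\!\!\int V|u_t|^p\,dw\,dt\Big)^{2/p}
\Big(\int_0^\infty\!\!\int V\phi_t^q\,dw\,dt\Big)^{1/q}.
$$
Both integrals are $\lesssim_p1$, by (ii) applied to $|u_t|^{p/2}$ and $\phi_t^{q/2}$ and by Lemma
\ref{lem:diss}. Taking the supremum over $\phi$ and using Lemma \ref{lem:sq}, we get
$\|\Pi\cR f\|_p\lesssim_pK\|f\|_p$ for real $f\in\cV$. This suffices, as $\cV$ is dense in
$L^2\cap L^p$.

\emph{The case $2\le p<4$} follows by Riesz--Thorin interpolation between $p=4$ and \eqref{L2}. In (a)
this produces exactly the exponent $1-2/p$.

\emph{The case $1<p<2$.} Let $u=\cL^{-1/2}f$. Lemma \ref{lem:crit} with $N=1$ applies to
$\cD u=\nabla u+xu$ and, by (ii), to $\cD u=V^{1/2}u$. Hence $\|\nabla u+xu\|_p\lesssim_p\|f\|_p$ and,
by \eqref{far}, $\|\Pi\cF u\|_p\lesssim_pK\|f\|_p$.

For the near part let $\theta_\alpha(x)=k(\alpha)|\Pi\alpha|^2$ if $\alpha$ is near at $x$, and
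$\theta_\alpha(x)=0$ otherwise. Where $\theta_\alpha>0$, put
$\cD u(x,\alpha)=D_\alpha u(x)/|\Pi\alpha|$. Lemma \ref{lem:crit} applies with $a=1$ and, by
\eqref{edge} and \eqref{near}, with $N\lesssim r_\Pi$. So
$\|\cD u\|_{L^p(\nu)}\lesssim_pr_\Pi^{1/p-1/2}\|f\|_p$. Finally, $\Pi\cN u$ is the image of $\cD u$
under the map
$$
\Phi\mapsto\sum_{\alpha\text{ near}}k(\alpha)\,|\Pi\alpha|\,\Phi(\cdot,\alpha)\,\Pi\alpha .
$$
This map is a contraction from $L^1(\nu)$ to $L^1$, and it has norm $\lesssim1$ from $L^2(\nu)$ to
$L^2$ by \eqref{near}. By interpolation, $\|\Pi\cN u\|_p\lesssim_pr_\Pi^{1/p-1/2}\|f\|_p$.
\end{proof}

\begin{proof}[Proof of \emph{(c)}]
Let $\|f\|_1=1$ and $u=\cL^{-1/2}f$. The term $\nabla u+xu$ is again covered by Lemma \ref{lem:crit}.
The rest of $\delta u$ is $S\Phi$, where
$$
S\Phi=\sum_\alpha\theta_\alpha\,\Phi(\cdot,\alpha)\,\alpha,\qquad
\theta_\alpha(x)=\frac1{\hgt(\alpha,x)},\qquad
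\Phi(x,\alpha)=k(\alpha)\hgt(\alpha,x)D_\alpha u(x).
$$
The first estimate in (i) gives
$$
\sum_\alpha\theta_\alpha\lesssim r\log h,\qquad
|S\Psi|^2\lesssim(\log h)\sum_\alpha\theta_\alpha|\Psi(\cdot,\alpha)|^2\quad\text{for every }\Psi.
$$
We have $\|\Phi\|_{L^2(\nu)}^2=\int\sum_\alpha k(\alpha)^2\hgt(\alpha,x)|D_\alpha u|^2dw$. The near
roots contribute at most $4\cE(u)$ to this integral. The far ones contribute at most
$$
4\int\sum_{\alpha\text{ far}}k(\alpha)^2\hgt(\alpha,x)\,\alpha(x)^{-2}|u|^2\,dw
\lesssim(\log h)\,\cE(u),
$$
by (iii) and (ii). So Lemma \ref{lem:crit} and \eqref{edge} show that $\nu\{|\Phi|>s\}\le A/s$ for
all $s>0$, with $A\lesssim\sqrt r\log h$.

Given $\lambda>0$, write $\Phi=\Phi_0+\Phi_1+\Phi_2$ according as $|\Phi|\le\lambda/h$,
$\lambda/h<|\Phi|\le\lambda h$ or $|\Phi|>\lambda h$. Then
$$
\|S\Phi_0\|_2^2\lesssim(\log h)\frac{A\lambda}{h},\qquad
\|S\Phi_1\|_1\le\sqrt2\,\|\Phi_1\|_{L^1(\nu)}\lesssim A\log h .
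$$
Since $\theta_\alpha\ge1/h$, also $w\{S\Phi_2\ne0\}\le h\,\nu\{|\Phi|>\lambda h\}\le A/\lambda$. By
Chebyshev's inequality, $\lambda\,w\{|S\Phi|>\lambda\}\lesssim A\log h$.
\end{proof}

As an application we pass to the Dunkl Laplacian. Recall that the Dunkl transform shows that
$-\Delta_k$ is injective and essentially self-adjoint on the Schwartz class, and that $\cR_0$ is an
isometry on $L^2$.

\begin{propo} \label{prop:lap}
The strong and weak type norms of $\cR_0$, and of its components, do not exceed the corresponding
norms for $\cR$. In particular, Theorem \ref{thm:main} holds for $\cR_0$.
\end{propo}

\begin{proof}
For $\varepsilon\ge0$ let $\cL_\varepsilon=-\Delta_k+\varepsilon^2|x|^2$. If $\varepsilon>0$, then
$\cR_\varepsilon=(T+\varepsilon x)\cL_\varepsilon^{-1/2}$ is conjugate to $\cR$ by a dilation, so it
has the same norms. For a Schwartz function $u$ we have $\cL_\varepsilon u\to\cL_0u$ in $L^2$ as
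$\varepsilon\to0$. Hence $\cL_\varepsilon\to\cL_0$ in the strong resolvent sense, and
$$
\cL_\varepsilon^{1/2}u=\cL_\varepsilon^{1/2}(1+\cL_\varepsilon)^{-1}(1+\cL_\varepsilon)u
\longrightarrow\cL_0^{1/2}u .
$$
For $f=\cL_0^{1/2}u$ it follows from \eqref{L2} that
$\cR_\varepsilon f=(T+\varepsilon x)u+\cR_\varepsilon(f-\cL_\varepsilon^{1/2}u)\to\cR_0f$ in $L^2$.
Such $f$ are dense, so $\cR_\varepsilon\to\cR_0$ strongly on $L^2$. Fatou's lemma finishes the proof.
\end{proof}

\section{Lower bounds and the $\mathbb{Z}_2^d$ group case} \label{sec:Z2d}

In view of Proposition \ref{prop:lap}, it is enough to bound $\cR_0$ from below. We use a function $u$
supported in one chamber, for which the reflection terms of $Tu$ have disjoint supports.

\begin{lemma} \label{lem:test}
Let $1<p\le2$ and $y\in\cC$. Put $\Sigma_0^2=\sum_\alpha\alpha(y)^{-2}$ and
$\Sigma_1^2=\sum_\alpha k(\alpha)^2\alpha(y)^{-2}$. Then
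$$
\|\cR_0\|_{p\to p}\gtrsim\big(\Sigma_0^2+\Sigma_0\Sigma_1+(p-1)\Sigma_1^2\big)^{-1/2}
\Big(\sum_\alpha\Big(\frac{k(\alpha)}{\alpha(y)}\Big)^p\Big)^{1/p}.
$$
\end{lemma}

\begin{proof}
Let $\alpha_1,\ldots,\alpha_r$ be the simple roots, and use $t_i=\alpha_i(x)$ as coordinates on the
span of $R$. Fix a nonzero $0\le\chi\in C_c^\infty(1,2)$ and put
$$
u=w^{-1/p}\psi,\qquad\psi=\prod_{i=1}^r\chi\big(t_i/\alpha_i(y)\big)^2 .
$$
If $r<d$, we multiply $\psi$ by a widely dilated bump function on $R^\perp$. Its derivatives contribute
arbitrarily little below, and we ignore them. We have $u\in C_c^\infty(\cC)$, and
$\alpha(y)\le\alpha(x)\le2\alpha(y)$ on the support of $u$ for all $\alpha\in R_+$. On the chamber
$\sigma_\alpha\cC$ we have $Tu=-k(\alpha)\alpha\,(u\circ\sigma_\alpha)/\alpha(x)$. Hence
\begin{equation} \label{Tlow}
\|Tu\|_p\gtrsim\Big(\sum_\alpha\big(k(\alpha)/\alpha(y)\big)^p\Big)^{1/p}\|u\|_p .
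\end{equation}

We now estimate $\Delta_ku$. The last term in \eqref{lap} has norm
$\lesssim\sum_\alpha k(\alpha)\alpha(y)^{-2}\|u\|_p\le\Sigma_0\Sigma_1\|u\|_p$. The other two add up to
$$
w^{-1/p}\Big[\Delta\psi+\Big(2-\frac4p\Big)\langle b,\nabla\psi\rangle
-\Big(\frac{4(p-1)}{p^2}|b|^2+\frac2p\dive b\Big)\psi\Big].
$$
By \eqref{bO}, $|b|^2\le2\Sigma_1^2$ and $|\dive b|\le2\Sigma_0\Sigma_1$ on the support of $\psi$. The
Gram matrix of the simple roots is positive definite and has nonpositive entries off the diagonal, so
$\sum_{i,j}|\langle\alpha_i,\alpha_j\rangle|c_ic_j\le4\sum_ic_i^2$ for $c_i\ge0$. The product form of
$\psi$ gives
\begin{align*}
\|\partial_{t_i}\partial_{t_j}\psi\|_{L^p(dx)}&\lesssim\alpha_i(y)^{-1}\alpha_j(y)^{-1}
\|\psi\|_{L^p(dx)},\\
\int\psi^{p-2}|\partial_{t_i}\psi|^2dx&\lesssim\alpha_i(y)^{-2}\int\psi^p\,dx .
\end{align*}
It follows that $\|\Delta\psi\|_{L^p(dx)}\lesssim\Sigma_0^2\|\psi\|_{L^p(dx)}$. By H\"older's
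inequality for the measure $\psi^pdx$, it also follows that
$\|\nabla\psi\|_{L^p(dx)}\lesssim\Sigma_0\|\psi\|_{L^p(dx)}$. Altogether,
\begin{equation} \label{Dup}
\|\Delta_ku\|_p\lesssim\big(\Sigma_0^2+\Sigma_0\Sigma_1+(p-1)\Sigma_1^2\big)\|u\|_p .
\end{equation}
Since $e^{t\Delta_k}$ is a contraction on $L^p$, the formula
$(-\Delta_k)^{1/2}u=\frac1{2\sqrt\pi}\int_0^\infty(u-e^{t\Delta_k}u)\,t^{-3/2}dt$ gives
$\|(-\Delta_k)^{1/2}u\|_p^2\lesssim\|u\|_p\|\Delta_ku\|_p$. As $Tu=\cR_0(-\Delta_k)^{1/2}u$, the lemma
follows from \eqref{Tlow} and \eqref{Dup}.
\end{proof}

\begin{theor} \label{thm:lower}
Let $k$ be constant and $\kappa=k/(1+k)$. The following hold for $\cR$ and for $\cR_0$.
\begin{itemize}
\item[(a)] For every root system and $1<p<2$, the $L^p$ norm is $\gtrsim\kappa\,r^{1/p-1/2}$, and the
weak type $(1,1)$ norm is $\gtrsim\kappa^2\sqrt r$.
\item[(b)] If $R$ is $A_r$ or the dihedral system $I_2(h)$, and $k\ge\log h$, then the weak type
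$(1,1)$ norm is $\gtrsim\sqrt{r\log h}$.
\end{itemize}
\end{theor}

\begin{proof}
Choose $y$ with $\alpha_i(y)=1$ for all simple roots. Then $\alpha(y)\ge1$ on $R_+$, since no mirror is
closer to $y$ than the boundary of $\cC$. A component of rank $r'$ contributes $\lesssim r'$ to
$\Sigma_0^2$. Indeed, if its Coxeter number is at most $30$, it has at most $15r'$ positive roots. In
types $A$, $B$, $D$, each interval of unit length contains $\alpha(y)$ for $\lesssim r'$ roots. For
$I_2(m)$ the values $\alpha(y)$ are $\sin\frac{(2j-1)\pi}{2m}/\sin\frac{\pi}{2m}$, $1\le j\le m$. Thus
$\Sigma_0^2\lesssim r$, and Lemma \ref{lem:test} gives
\begin{equation} \label{low}
\|\cR_0\|_{p\to p}\gtrsim\frac{k}{\sqrt{r(1+k+(p-1)k^2)}}\Big(\sum_\alpha\alpha(y)^{-p}\Big)^{1/p}.
\end{equation}
The sum is at least $r$, which proves the first claim in (a). Let $A=\|\cR_0\|_{1\to1,\infty}$. By the
Marcinkiewicz theorem,
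\begin{equation} \label{marc}
\|\cR_0\|_{p\to p}\lesssim(p-1)^{-1}A^{2/p-1},\qquad1<p\le3/2 .
\end{equation}
Taking $p=4/3$ gives the second claim in (a).

In (b) we may assume $\log h\ge2$, by (a). Take $p=1+1/\log h$. For $A_r$ there are $r+1-j$ positive
roots with $\alpha(y)=j$. From this, and from the formula above for $I_2(h)$, we see that
$(\sum_\alpha\alpha(y)^{-p})^{1/p}\gtrsim r\log h$. Now \eqref{low} gives
$\|\cR_0\|_{p\to p}\gtrsim\sqrt r(\log h)^{3/2}$. Since $A\gtrsim1$ by (a), the right side of
\eqref{marc} is $\lesssim A\log h$, and (b) follows.
\end{proof}

Let now $G=\mathbb{Z}_2^d$, so that $R_+=\{\sqrt2e_j:1\le j\le d\}$, $r=d$, $n=1$ and $h=2$. Write
$k_j$ for the multiplicities (they are denoted by $\alpha_j+1/2$ in \cite{NS}) and $\sigma_j$ for the
reflections. Put $\kappa_j=k_j/(1+k_j)$ and $\kappa=(\kappa_1,\ldots,\kappa_d)$.

\begin{theor} \label{thm:Z2d}
Let $G=\mathbb{Z}_2^d$ and $k_1,\ldots,k_d\ge0$. Then $\|\cR\|_{p\to p}\lesssim_p1$ for
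$2\le p<\infty$, and
$$
\|\cR\|_{p\to p}\simeq_p1+\|\kappa\|_{\ell^s},\qquad\frac1s=\frac1p-\frac12,\quad1<p<2 .
$$
Moreover $\|\kappa\|_{\ell^4}^2\lesssim\|\cR\|_{1\to1,\infty}\lesssim\sqrt d$. The same holds for
$\cR_0$.
\end{theor}

\begin{proof}
The upper bounds for $p\ge2$ and in weak type are contained in Theorem \ref{thm:main}. Let $1<p<2$.
Since $\cR_0$ is an isometry on $L^2$, we have $\|\cR_0\|_{p\to p}\|\cR_0\|_{p'\to p'}\ge1$, and so
$\|\cR_0\|_{p\to p}\gtrsim_p1$. Lemma \ref{lem:test} with $y_j=(1+k_j)/c_j$, $c_j>0$, gives
$\|\cR_0\|_{p\to p}\gtrsim\|(\kappa_jc_j)\|_{\ell^p}/\|c\|_{\ell^2}$. The supremum of this ratio over
$c$ is $\|\kappa\|_{\ell^s}$. The weak type lower bound follows from \eqref{marc} with $p=4/3$.

For the upper bound, let $v_j=(u-u\circ\sigma_j)/2$. The $j$th coordinate of $\delta u$ is
$\partial_ju+x_ju+2k_jv_j/x_j$, and $\nabla u+xu$ has been treated already. For $u\in\cV$ the function
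$v_j$ vanishes on $\{x_j=0\}$, so the classical Hardy inequality on the half-line gives
$|k_j-\frac12|\,\|v_j/x_j\|_2\le\|\partial_jv_j\|_2\le\|\partial_ju\|_2$. The $j$th difference term of
$\Gamma(u)$ equals $2k_j|v_j/x_j|^2$. Adding the two contributions, we get
$$
\sum_j\big(k_j+\tfrac12\big)^2\|v_j/x_j\|_2^2\le\cE(u),
$$
and this extends to $\domain\cL^{1/2}$. We apply Lemma \ref{lem:crit} and \eqref{edge} with
$\theta_j=\kappa_j^s$ and, where $k_j>0$, $\cD u(x,j)=\kappa_j^{-s/2}(1+k_j)v_j(x)/x_j$. Here $a=2$ and
$N=2\|\kappa\|_{\ell^s}^s$. Since $s(1-p/2)=p$, the result is
$$
\Big(\sum_j\|k_jv_j/x_j\|_p^p\Big)^{1/p}\lesssim_p\|\kappa\|_{\ell^s}\|\cL^{1/2}u\|_p .
$$
This suffices, because the $\ell^2$ norm is at most the $\ell^p$ norm.
\end{proof}

\section{Estimates on Weyl chambers} \label{sec:chamber}

This section contains the proof of Theorem \ref{thm:split}. We define the height and $V$ on $\cC$, and
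extend them by the action of $G$. We first reduce matters to a single orbit.

Let $O$ be an orbit, with multiplicity $k=k(O)$. Let $E$ be the span of the component containing $O$,
$r_E=\dim E$, and $\nabla_E$ the gradient along $E$. Let $\cF_O$ be the part of $\cF$ coming from $O$.
We shall define the height on $O$ and a function $V_O\ge0$ such that (iii) holds with $O$ and $V_O$ in
place of $R$ and $V$, and
\begin{gather}
\sum_{\alpha\in O_+,\ \hgt(\alpha,x)=m}\langle\alpha,\xi\rangle^2\lesssim|\xi|^2,
\qquad\xi\in E,\quad m\ge1,\label{O1}\\
\int V_O|u|^2dw\lesssim\int|\nabla_Eu|^2dw,\qquad u\in C_c^1(\R),\label{O2}\\
\|\cF_Ou\|_{\ell^p(Gx)}\lesssim_pr_E^{(1/p-1/2)_+}\big(\log(1+r_E)\big)^{|1-2/p|}
V_O(x)^{1/2}\|u\|_{\ell^p(Gx)} .\label{O3}
\end{gather}
If $R$ is standard and the component has type $A$, $B$ or $D$ and Coxeter number greater than $30$, we
shall also show that
\begin{equation} \label{O4}
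\|\langle\cF_Ou,e_j\rangle\|_{\ell^p(Gx)}\lesssim V_O(x)^{1/2}\|u\|_{\ell^p(Gx)} .
\end{equation}

Then $V=\sum_OV_O$ has the required properties. Indeed, the spaces $E$ are mutually orthogonal and each
contains at most two orbits. This gives (ii), (iii) and the first estimate in (i). The second estimate
in (i) holds because the near roots of $O$ have fewer than $4/k$ different heights. For (iv), let
$\cF_E$ and $V_E$ be the sums over the orbits in $E$, so that $|\cF u|^2=\sum_E|\cF_Eu|^2$. If $p\ge2$,
we use $\|\cF u\|_{\ell^p}^2\le\sum_E\|\cF_Eu\|_{\ell^p}^2$. If $p<2$, we use
$\|\cF u\|_{\ell^p}^p\le\sum_E\|\cF_Eu\|_{\ell^p}^p$ and
$\sum_Er_E^{1-p/2}V_E^{p/2}\le r^{1-p/2}V^{p/2}$. Finally, let $R$ be standard and let $\xi_E$ be the
projection of $e_j$ onto $E$. Among the components covered by \eqref{O4}, at most one has $\xi_E\ne0$.
All the other components have $r_E<30$, so by \eqref{O3} they contribute
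$\lesssim_p\sum_E|\xi_E|V_E^{1/2}\le V^{1/2}$ to the norm of $\langle\cF\,\cdot\,,e_j\rangle$.

For $x\in\cC$ we identify a function $u$ on $Gx$ with the function $v(g)=u(gx)$ on $G$, and we write
$U_\sigma v(g)=v(g\sigma)$. Since $\sigma_{g\alpha}g=g\sigma_\alpha$,
\begin{equation} \label{reg}
\cF_Ou(gx)=k\,g\sum_{\alpha\in O_+\text{ far}}\frac{\alpha}{\alpha(x)}\,(v-U_{\sigma_\alpha}v)(g).
\end{equation}
The factor $g\in O(d)$ in front does not affect the Euclidean norm. If $k=0$, there are no far roots
and we put $V_O=0$. If $k>0$, we put $H=\lceil4/k\rceil$, so that the far roots are those of height at
least $H$.

The Hardy inequalities will come from the following lemma, in which
$\cC_O=\{x:\alpha(x)>0\text{ for all }\alpha\in O_+\}$.

\begin{lemma} \label{lem:hardy}
Let $k>0$, let $Y\colon\cC_O\to E$ be smooth, and put $W=\langle b_O,Y\rangle$. Assume that
$|Y|^2\le2W$ and $\dive Y\ge-kW$. If $E$ contains a second orbit $O'$, assume also that
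$\langle b_{O'},Y\rangle\ge0$. Then
$$
k^2\int_{\cC_O}W|u|^2dw\le8\int_{\cC_O}|\nabla_Eu|^2dw,\qquad u\in C_c^1(\R).
$$
\end{lemma}

\begin{proof}
Write $w=w_Ow'$, where $w_O=\prod_{\alpha\in O_+}|\alpha(x)|^{2k}$. Then
$\langle\nabla w_O,Y\rangle=2kWw_O$ and $\langle\nabla w',Y\rangle\ge0$. For $\varepsilon>0$ the field
$(w_O-\varepsilon)_+w'|u|^2Y$ belongs to $W^{1,1}$ and has compact support in $\cC_O$, so its
divergence has integral zero. With integrals taken over $\cC_O\cap\{w_O>\varepsilon\}$, this gives
$$
k\int W|u|^2dw\le2\int|u|\,|Y|\,|\nabla_Eu|\,dw
\le\Big(8\int W|u|^2dw\int|\nabla_Eu|^2dw\Big)^{1/2}.
$$
The left side is finite, so we may divide and then let $\varepsilon\to0$.
\end{proof}

The images of $\cC_O$ under the reflection group of $O$ tile $\R$. So the inequality extends to $\R$,
with $W$ extended invariantly. By \eqref{bO} we may take $Y=b_O$ when $k\ge4$. Hence \eqref{O2} holds
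for
$$
V_O^0=k^2\sum_{\alpha\in O_+}\alpha(x)^{-2}\quad\text{if }k\ge4,\qquad V_O^0=0\quad\text{if }k<4 .
$$
By the classification of root systems, every orbit falls under one of the three cases below.

\begin{proof}[Proof of Theorem \ref{thm:split}: small orbits]
Assume that the component of $O$ has Coxeter number $h'\le30$, or that $O=\{\pm\sqrt2e_i\}$ lies in a
component of type $B$. In the first case, the sum of $\alpha\otimes\alpha$ over the positive roots of
the component is $h'$ times the identity of $E$. So in both cases
$\sum_{O_+}\langle\alpha,\xi\rangle^2\le30|\xi|^2$ and $|O_+|\le15r_E$. We put $\hgt=1$ and
$V_O=V_O^0$. Then \eqref{O1}, \eqref{O2} and (iii) are clear.

If $k<4$, then $\cF_O=0$. Otherwise, by \eqref{reg},
$$
|\cF_Ou|\lesssim k\Big(\sum_{\alpha\in O_+}\alpha(x)^{-2}|v-U_{\sigma_\alpha}v|^2\Big)^{1/2}.
$$
For $p\ge2$, Minkowski's inequality gives \eqref{O3}. For $p<2$ the $\ell^p$ norm of the right side is
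$\lesssim k(\sum_{O_+}\alpha(x)^{-p})^{1/p}\|v\|_{\ell^p}$, and H\"older's inequality gives \eqref{O3}.
If $O=\{\pm\sqrt2e_i\}$, then at most one positive root contributes to $\langle\cF_Ou,e_j\rangle$, and
\eqref{O4} follows from $k/|\alpha(x)|\le V_O^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}: dihedral orbits]
Assume that $O$ lies in a dihedral component with Coxeter number greater than $30$. Its mirrors are
$m\ge16$ equiangular lines in the plane $E$. Given $x$, write its projection onto $E$ as
$\rho e^{i\vartheta}$, taking the nearest mirror of $O$ as the real axis, with
$0<\vartheta\le\pi/(2m)$. Let $\alpha_j\in O_+$ correspond to the mirror at angle $\pi j/m$,
$-m/2<j\le m/2$. We put
$$
\hgt(\alpha_j,x)=1+|j|,\qquad V_O=k^2m^2\rho^{-2}+V_O^0 .
$$
At most two positive roots have a given height, so \eqref{O1} holds. The radial part of $w$ on $E$ is
$\rho^{2\gamma+1}d\rho$, where $\gamma\ge km$ is the sum of the multiplicities of the positive roots in
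$E$. The classical inequality
$\gamma^2\int_0^\infty|u|^2\rho^{2\gamma-1}d\rho\le\int_0^\infty|u'|^2\rho^{2\gamma+1}d\rho$ thus gives
\eqref{O2}. The root $\alpha_0$ is far only if $k\ge4$, and then its contributions to (iii) and
\eqref{O3} are controlled by $V_O^0$. For $j\ne0$ we have $\alpha_j(x)\gtrsim\rho|j|/m$, which gives
(iii).

Let $e_\rho,e_\vartheta$ be the polar frame at $x$. For $j\ne0$,
$$
\frac{\alpha_j}{\alpha_j(x)}=\frac1\rho\Big(e_\rho+\cot\Big(\vartheta-\frac{\pi j}m\Big)e_\vartheta\Big)
=-\frac{m}{\pi\rho j}\,e_\vartheta+O\Big(\frac{1+m/j^2}{\rho}\Big).
$$
The error terms, and the term $j=m/2$ if present, contribute $O(km/\rho)$ to the norm of \eqref{reg}.
The remaining far indices form a set $\{j_0\le|j|\le j_1\}$, on which $\sum j^{-1}=0$. Also
$\sigma_{\alpha_j}=\sigma_{\alpha_0}\omega^j$, where $\omega$ is a rotation of order $m$. So \eqref{O3}
reduces to
$$
\Big\|\sum_{j_0\le|j|\le j_1}j^{-1}U_\omega^jv\Big\|_{\ell^p(G)}\lesssim_p\|v\|_{\ell^p(G)} .
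$$
On each coset of $\langle\omega\rangle$ this is a truncated discrete Hilbert transform of a periodic
sequence. Such transforms are bounded on $\ell^p(\mathbb{Z})$ uniformly in the truncation. This follows
from M.~Riesz's theorem \cite{Ri}, since the kernel $1/j$ cut off at $|j|\le j_1$ is within
$\ell^1$-distance $2$ of $(1-|j|/(j_1+1))_+/j$, which is an average of modulations of $1/j$. Applying
this to long stretches of the periodic sequence proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}: orbits of types $A$ and $D$]
In the remaining case $O$ is $A_{m-1}$, or it is $D_m$, possibly inside a component $B_m$. We use the
usual coordinates, in which $O_+$ consists of the $e_i-e_j$ and, in type $D$, the $e_i+e_j$,
$1\le i<j\le m$. We take the usual height,
$$
\hgt(e_i-e_j)=j-i,\qquad\hgt(e_i+e_j)=2m-i-j,
$$
which is additive. In type $D$ we have $\cC_O=\{x_1>\ldots>x_{m-1}>|x_m|\}$ and the height is symmetric
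under $x_m\mapsto-x_m$. So the functions $Z$ and $W$ below are, on $\cC_O$, consistent with the action
of $G$. Each index occurs in at most three positive roots of a given height. This gives \eqref{O1}, and
shows that $\lesssim m$ roots have a given height.

\emph{Step 1: a Hardy inequality for each threshold.} Fix an integer $H'\ge H$. Let $\psi_\alpha=1$ if
$\hgt\alpha\ge H'$ and $\psi_\alpha=0$ otherwise. On $\cC_O$ put
$$
Y=\sum_{\alpha\in O_+}\psi_\alpha\frac{\alpha}{\alpha(x)},\qquad
Z=\sum_{\alpha\in O_+}\frac{\psi_\alpha}{\alpha(x)^2},\qquad W=\langle b_O,Y\rangle .
$$
Two distinct nonorthogonal positive roots lie in exactly one triple $\tau=\{\alpha,\beta,\gamma\}$ of
positive roots with $\gamma=\alpha+\beta$. In such a triple $\langle\alpha,\beta\rangle=-1$,
$\langle\alpha,\gamma\rangle=\langle\beta,\gamma\rangle=1$, and
$$
\frac1{\alpha(x)\beta(x)}=\frac1{\alpha(x)\gamma(x)}+\frac1{\beta(x)\gamma(x)} .
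$$
Expanding the inner products, we therefore get
\begin{equation} \label{triples}
W=2Z+\sum_\tau s_\tau,\qquad|Y|^2=2Z+2\sum_\tau q_\tau,
\end{equation}
where
$$
s_\tau=\frac{\psi_\gamma-\psi_\beta}{\alpha(x)\gamma(x)}
+\frac{\psi_\gamma-\psi_\alpha}{\beta(x)\gamma(x)},\qquad
q_\tau=\frac{\psi_\alpha(\psi_\gamma-\psi_\beta)}{\alpha(x)\gamma(x)}
+\frac{\psi_\beta(\psi_\gamma-\psi_\alpha)}{\beta(x)\gamma(x)} .
$$
As $\psi_\gamma\ge\max(\psi_\alpha,\psi_\beta)$, we have $0\le q_\tau\le s_\tau$, and so $|Y|^2\le2W$.

Moreover $s_\tau\ge\gamma(x)^{-2}$ if $\psi_\gamma=1$ and $\psi_\alpha\psi_\beta=0$. Each $\gamma$ with
$\psi_\gamma=1$ is the top root of at least $H'/2-1$ such triples. For $\gamma=e_i-e_j$ take
$\alpha=e_i-e_l$ with $i<l<i+H'$. For $\gamma=e_i+e_j$, $i<j$, take $\alpha=e_i-e_l$ with
$i<l<i+H'$, $l\le m$, $l\ne j$, and note that $m-i\ge H'/2$. Hence
\begin{equation} \label{WZ}
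W\ge H'Z/2 .
\end{equation}
Since $kH'\ge4$, it follows that $\dive Y=-2Z\ge-kW$. Inside $B_m$ the second orbit has
$b_{O'}=\sum_ie_i/x_i$, and
$$
\langle b_{O'},Y\rangle=\sum_{i<j}\frac{\psi_{e_i+e_j}-\psi_{e_i-e_j}}{x_ix_j}\ge0,
$$
the terms with $j=m$ being zero. Thus Lemma \ref{lem:hardy} applies to $W$.

\emph{Step 2: the potential.} Let $H_l=2^lH$, and let $J$ be the number of $l\ge0$ for which $H_l$ does
not exceed the largest height. Then $J\lesssim\log m$. If $J=0$, there are no far roots and we put
$V_O=0$. Otherwise, with $Y_l,Z_l,W_l$ corresponding to $H'=H_l$, we put
$$
V_O=k^2\sum_{l=0}^{J-1}\big(J^{-1}+2^{-l/2}\big)W_l .
$$
The coefficients have sum less than $5$, so Step 1 gives \eqref{O2}. Grouping the far roots into the
blocks $H_l\le\hgt\alpha<2H_l$ and using \eqref{WZ}, we get
$$
k^2\sum_{\alpha\in O_+\text{ far}}\frac{\hgt\alpha}{\alpha(x)^2}\le2k^2\sum_lH_lZ_l
\le4k^2\sum_lW_l\le4JV_O,
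$$
which is (iii). By the Cauchy--Schwarz inequality we also have
\begin{equation} \label{blocks}
k\sum_l(H_lZ_l)^{1/2}\lesssim JV_O^{1/2}.
\end{equation}

\emph{Step 3: proof of \eqref{O3}.} Let $B$ be the sum of the operators
$\alpha(x)^{-1}\alpha\,U_{\sigma_\alpha}$ over the far roots in $O_+$, acting from $\ell^2(G)$ to
$\ell^2(G;\mathbb{C}^d)$. By \eqref{reg}, $|\cF_Ou|=k|Y_0v-Bv|$. For any two distinct roots of a triple
$\tau$, the product of their reflections is $c_\tau$ or $c_\tau^{-1}$, where $c_\tau$ is a rotation of
order three depending only on $\tau$. So the computation leading to \eqref{triples} also gives, with
$H'=H$,
$$
B^*B=2Z_0+\sum_\tau q_\tau\big(U_{c_\tau}+U_{c_\tau}^{-1}\big).
$$
Since $q_\tau\ge0$, we get $\|B\|\le|Y_0|\le(2W_0)^{1/2}$. Hence $\cF_O$ has norm $\lesssim V_O^{1/2}$
on $\ell^2$.

By \eqref{O1}, the $l$th block satisfies
$|\sum c_\alpha\alpha/\alpha(x)|\lesssim(H_lZ_l)^{1/2}\max|c_\alpha|$. So by \eqref{blocks}, $\cF_O$
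has norm $\lesssim JV_O^{1/2}$ on $\ell^\infty$. The $l$th block has $\lesssim mH_l$ elements, so
$\sum1/\alpha(x)\lesssim(mH_lZ_l)^{1/2}$ over this block, and $\cF_O$ has norm
$\lesssim\sqrt m\,JV_O^{1/2}$ on $\ell^1$. The Riesz--Thorin theorem now gives \eqref{O3}.

\emph{Step 4: proof of \eqref{O4}.} The group $G$ acts on $O$ by signed permutations of the $m$
coordinates, and $|\langle g\alpha,e_j\rangle|$ does not change when $g$ is replaced by
$g\sigma_\alpha$. By \eqref{reg} and Schur's test, it is therefore enough to show that for each $i$
\begin{equation} \label{row}
k\sum_{\gamma\in O_+\text{ far},\ \langle\gamma,e_i\rangle\ne0}\frac1{\gamma(x)}\lesssim V_O^{1/2}.
\end{equation}
At most $9H$ of these roots have height less than $4H$. They contribute
$\lesssim k(HZ_0)^{1/2}\lesssim V_O^{1/2}$.

Let now $4H_l\le\hgt\gamma<8H_l$, and write $\gamma=e_a\pm e_{a'}$ with $a<a'$. Then $a+2H_l<m$ and
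$\gamma(x)\ge x_a-x_{a+2H_l}$. There are at least $H_l^2/2$ roots $e_c-e_{c'}$ with $a\le c$,
$c'\le a+2H_l$ and $c'-c\ge H_l$, and each takes a value at most $\gamma(x)$ at $x$. Hence
$Z_l\ge H_l^2\gamma(x)^{-2}/2$. At most $12H_l$ such $\gamma$ occur in \eqref{row}, so by \eqref{WZ}
they contribute $\lesssim kZ_l^{1/2}\lesssim k\,2^{-l/2}W_l^{1/2}$. Summing over $l$, with the
Cauchy--Schwarz inequality, gives \eqref{row}. This completes the proof of Theorem \ref{thm:split}.
\end{proof}

\begin{rem*}
The factor $\log(1+n)$ in Theorem \ref{thm:main} comes only from the interpolation in Step 3. The
proof would give the bound $C_p\,r^{(1/p-1/2)_+}$ for every root system if \eqref{O3}, an inequality
for functions on a finite group, were known in types $A$ and $D$ without the logarithm. We leave this
question open.
\end{rem*}

\end{document}
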